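\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ntn}[thm]{Notation}

\newcommand{\af}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\te}{\theta}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{Z}}_{>0}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cZ}{{\mathcal{Z}}}
\newcommand{\OI}{{\mathcal{O}}_{\infty}}
\newcommand{\id}{{\operatorname{id}}}
\newcommand{\Aut}{{\operatorname{Aut}}}
\newcommand{\Ad}{{\operatorname{Ad}}}
\newcommand{\Ann}{{\operatorname{Ann}}}
\newcommand{\diag}{{\operatorname{diag}}}
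\newcommand{\ov}{\overline}
\newcommand{\ca}{C*-algebra}

\title[Crossed products by nonabelian compact groups]{Fixed point
algebras and crossed products for nonabelian compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\af$ be an arbitrary action of a second countable compact group~$G$
on a separable \ca~$A$.
We prove that $A^{\af}$ has a given property exactly when
$C^*(G,A,\af)$ does, for each of the following:
pure infiniteness, strong pure infiniteness,
$\cZ$-stability, $\OI$-stability, topological dimension zero,
and every residual hereditary property, such as the weak ideal property.
If $G$ is finite, it is also equivalent that $A$ have the property.
Pasnicu and Phillips obtained the first equivalence for abelian~$G$
and a longer list of properties.
Apart from type~I and nuclearity, we show that it fails,
for $S_3$ or $A_4$, for all the other properties on their list.
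\end{abstract}

\maketitle

Let $\af \colon G \to \Aut(A)$ be an action of a second countable compact
group on a separable \ca.
The fixed point algebra $A^{\af}$ is a corner of $C^*(G,A,\af)$,
but in general not a full one.
Nevertheless, Pasnicu and Phillips proved (Theorem~3.2 of~\cite{PP})
that, if $G$ is abelian, then for many properties $(P)$
the algebra $A^{\af}$ has $(P)$ if and only if $C^*(G,A,\af)$ does.
They left open the case of nonabelian groups.
In this paper we settle that case for every property on their list.
The equivalence holds for all $G$ if $(P)$ is pure infiniteness,
strong pure infiniteness, $\cZ$-stability, $\OI$-stability,
topological dimension zero, or being residually hereditarily
in an upwards directed class (Theorem~\ref{T_Main}).
It was already known for type~I and nuclearity.
It fails for all the rest, including real rank zero, stable rank one,
and stability under any other strongly selfabsorbing \ca{}
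(Theorem~\ref{T_Fail}).

Two examples show what changes when $G$ is not abelian.
Let $\beta$ be an action of $\Z/2\Z$ on~$A$,
and let $G$ act through a quotient map $G \to \Z/2\Z$,
so that $A^{\af} = A^{\beta}$.
\begin{enumerate}
\item
If $G = \Z/6\Z$, then $C^*(G,A,\af)$ is a direct sum of three
copies of $C^*(\Z/2\Z,A,\beta)$.
\item
If $G = S_3$, then
$C^*(G,A,\af) \cong C^*(\Z/2\Z,A,\beta) \oplus M_2(A)$.
\end{enumerate}
Thus a theorem for nonabelian groups must transfer $(P)$ from $A^{\beta}$
to $A$ itself. No formal argument can do that.
Instead, we prove that the properties in Theorem~\ref{T_Main}
pass upwards along every inclusion of finite index
(Theorem~\ref{T_Index}), with no simplicity, exactness, or outerness
hypothesis.
In particular, they are preserved by crossed products by arbitrary
actions of finite groups (Corollary~\ref{C_Finite}).
For pure infiniteness, strong pure infiniteness, $\cZ$-stability,
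and $\OI$-stability, this is recorded as open in Section~3 of~\cite{PP},
and for general residual hereditary properties it was known only
for abelian $2$-groups.

We use two theorems from recent preprints of OpenAI~\cite{OA1,OA2},
stated below as Theorem~\ref{T_OA1} and Theorem~\ref{T_OA2}.
The positive results on (strong) pure infiniteness depend on the first,
and those on $\cZ$-stability and $\OI$-stability on the second.
Nothing else depends on them.

Section~\ref{S_Index} introduces inclusions of finite index
and treats residual hereditary properties.
Section~\ref{S_PI} deals with pure infiniteness,
and Section~\ref{S_Abs} with tensorial absorption.
The main theorem, the comparison with earlier work,
and the counterexamples are in Section~\ref{S_CP}.

Ideals are closed and two sided.
We write $C^+$ for $C$ with a new unit adjoined,
and $p_w \in C^{**}$ for the range projection of $w \in C$.
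We use the basic facts on Cuntz subequivalence $\precsim$
from Section~2 of~\cite{KR1}.
A positive element $a$, possibly zero, is properly infinite if
$a \oplus a \precsim a$.
A \ca{} is purely infinite exactly when all its positive elements
are properly infinite (Theorem~4.16 of~\cite{KR1}).
The zero algebra is taken to have all the properties considered.

\section{Inclusions of finite index}\label{S_Index}

In this section we state the permanence theorem behind our results.
We then prove the local lemmas used here and in Section~\ref{S_PI},
and deduce its first part.

\begin{dfn}\label{D_Index}
An inclusion $B \subseteq C$ of \ca{s} has \emph{finite index}
if there are a conditional expectation $E \colon C \to B$
and $\ld \in (0,1]$ such that $E - \ld \cdot \id_C$
is completely positive.
\end{dfn}

This is the condition of Pimsner and Popa~\cite{PiPo};
see~\cite{FK} for \ca{s}. It does not imply the existence of a finite
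quasi-basis.
The normal extension $E \colon C^{**} \to B^{**} \subseteq C^{**}$
satisfies the same inequality.
Hence $B^{**}$ and $C^{**}$ have the same unit,
$B$ contains an approximate identity for~$C$,
and $B^+ \subseteq C^+$ has finite index with the same~$\ld$.
For $b \in B_+$, the inclusion $\ov{bBb} \subseteq \ov{bCb}$
also has finite index.

Following~\cite{PP2}, a class $\cC$ of \ca{s} is \emph{upwards directed}
if it contains every \ca{} into which one of its members embeds.
A \ca{} is \emph{residually hereditarily in $\cC$} if all nonzero
hereditary subalgebras of all its quotients belong to~$\cC$.
Properties of this form include the weak ideal property, residual~(SP),
residual hereditary (proper) infiniteness, and pure infiniteness
together with the ideal property (Remark~2.2 of~\cite{PP}).
For separable algebras, they also include topological dimension zero
(Theorem~2.10 of~\cite{PP3}).

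\begin{thm}\label{T_Index}
Let $B \subseteq C$ have finite index.
\begin{enumerate}
\item\label{I_Res}
If $B$ is residually hereditarily in an upwards directed class~$\cC$,
then so is~$C$.
\item\label{I_PI}
If $B$ is purely infinite, then $C$ is strongly purely infinite.
\item\label{I_Abs}
Let $D$ be $\cZ$ or $\OI$.
If $C$ is separable and $B$ is $D$-stable, then $C$ is $D$-stable.
\end{enumerate}
\end{thm}

Until the end of Section~\ref{S_Abs},
we fix $B$, $C$, $E$, and $\ld$ as in Definition~\ref{D_Index}.

\begin{ntn}\label{N_Sub}
A \emph{subquotient} of $C$ is an algebra $Q = J/I$ for ideals
$I \subseteq J \subseteq C$.
Let $z_I, z_J \in C^{**}$ be their central support projections,
and set $z = z_J - z_I$.
We identify $Q$ with $zJ$ and $Q^{**}$ with $zC^{**}$.
Define $\te \colon B \to M(Q)$ by $\te(b) = zb$,
and let $B_Q$ be the ideal $\te^{-1}(Q)$ of~$B$.
\end{ntn}

\begin{lem}\label{L_Meet}
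If $Q$ is a nonzero subquotient of $C$, then $\te(B_Q) \neq 0$.
\end{lem}

\begin{proof}
Set $s = \|zE(z_J)\|$, so that $s \geq \ld$.
Since $E$ is normal, there is a positive contraction $e \in J$
with $\|zE(e)\| > s - \ld/2$.
Choose a continuous function $f \colon [0,1] \to [0,1]$
which vanishes on $[0, s - \ld/2]$ and is $1$ at $\|zE(e)\|$.
Set $b = f(E(e)) \in B$. Then $\|zb\| = 1$, and
\[
0 \leq zb(z_J - e)b \leq \ld^{-1} zb \big( E(z_J) - E(e) \big) b
\leq \tfrac{1}{2} zb^2.
\]
Since $zbeb \in Q$, the image of $\te(b^2)$ in $M(Q)/Q$
has norm at most $\frac12$.
So $\te \big( (b^2 - \frac12)_+ \big)$ is a nonzero element of~$Q$.
\end{proof}

The next lemma is a form of excision of pure states~\cite{AAP}.

\begin{lem}\label{L_Exc}
Let $\psi \colon B_0 \to M$ be a homomorphism of \ca{s},
extended normally to the second duals.
Let $\ph$ be a pure state on $B_0$,
with support projection $p \in B_0^{**}$.
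If $y \in M_+$ and $\|\psi(p) y \psi(p)\| < t$,
then there is $g \in (B_0)_+$ with $\ph(g) > 0$ and
$\|\psi(p_g) y \psi(p_g)\| < t$.
\end{lem}

\begin{proof}
Choose a positive contraction $f \in B_0$ with $\ph(f) = 1$,
and positive contractions $e_i \in B_0$ increasing to the open
projection $1 - p$.
Then $g_i = f(1 - e_i)f$ decreases to $p$, and $\ph(g_i) = 1$.
By compactness of the quasi-state space of~$M$,
the numbers $\|y^{1/2} \psi(g_i) y^{1/2}\|$ decrease to
$\|y^{1/2} \psi(p) y^{1/2}\| < t$.
Choose $i$ and $r \in (0,1)$ with $\|y^{1/2} \psi(g_i) y^{1/2}\| < rt$.
Then $g = (g_i - r)_+$ works, because $p_g \leq r^{-1} g_i$.
\end{proof}

For simple algebras, pure states and finite index were combined
in a related way by Osaka~\cite{Os} and Izumi~\cite{Iz}.

\begin{lem}\label{L_Local}
Let $Q$ be a subquotient of $C$,
and let $H \subseteq Q$ be a hereditary subalgebra
such that $\dim \ov{\pi(H)\cH_{\pi}} \geq \ld^{-1}$
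for every irreducible representation $\pi$ of~$Q$.
Let $\ph$ be a pure state on $B_Q$.
Then there are $g \in (B_Q)_+$ with $\ph(g) > 0$
and a contraction $x \in \ov{HQ}$ such that
\[
\te(r)^* x^* x \te(r) \geq \tfrac12 \te(r^* r)
\qquad \text{for all } r \in \ov{gB}.
\]
\end{lem}

\begin{proof}
The support $p$ of $\ph$ is a minimal projection in $B^{**}$.
If $f \in C^{**}$ is a nonzero subprojection of $p$,
then $E(f) \in \C p$ and $E(f) \geq \ld f$, so $E(f) \geq \ld p$.
Therefore $q = zp$ is a sum of at most $\ld^{-1}$ minimal projections
of $Q^{**}$.
By the hypothesis on $H$, there is $v \in Q^{**}$ such that $v^*v = q$
and $vv^*$ is dominated by the support projection of~$H$.
The Kaplansky Density Theorem and an approximate identity for $H$
give contractions in $\ov{HQ}$ which converge strongly to~$v$.
Since $qQ^{**}q$ is finite dimensional,
one of them satisfies $\|q(1 - x^*x)q\| < \frac12$.
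Apply Lemma~\ref{L_Exc} to $\te \colon B_Q \to Q^+$ and $y = 1 - x^*x$.
\end{proof}

\begin{prp}\label{P_Hom}
Let $H$ be a nonzero hereditary subalgebra of a quotient of~$C$.
Then some hereditary subalgebra of $B$ has a nonzero homomorphism to~$H$.
\end{prp}

\begin{proof}
We may replace $H$ by any of its nonzero hereditary subalgebras.
After doing so, let $Q$ be the ideal that $H$ generates in the quotient.

Suppose first that $H$ has an irreducible representation
of dimension at least $\ld^{-1}$.
Such representations form an open subset of the spectrum,
so we may assume that all irreducible representations of $H$
are of this kind.
By Lemma~\ref{L_Meet}, there is a pure state $\ph$ on $B_Q$
which factors through~$\te$.
Take $g$ and $x$ from Lemma~\ref{L_Local}. Then $\te(g) \neq 0$ and
$\frac12 \te(g)^2 \leq |x\te(g)|^2 \leq \te(g)^2$.
If $x\te(g) = v|x\te(g)|$ is the polar decomposition,
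it follows that $a \mapsto v\te(a)v^*$ is a nonzero homomorphism
from $\ov{gBg}$ to~$H$.

Otherwise $H$ is subhomogeneous, and we may assume that $H = C_0(U)$.
Then $Q$ has continuous trace and spectrum~$U$.
For $y \in Q_+$, the eigenvalues of $y(u)$,
listed in decreasing order with multiplicity,
depend continuously on $u \in U$.
Call $(b,V)$ \emph{admissible of rank $r \geq 1$} if $b \in (B_Q)_+$,
$V \subseteq U$ is open and nonempty,
and $\te(b)(u)$ has finite rank $r$ for all $u \in V$.
If $a \in (B_Q)_+$ and $\te(a)(u) \neq 0$,
and we choose $t$ strictly between the largest eigenvalue of $\te(a)(u)$
and the next one (or~$0$),
then $(a-t)_+$ and a neighborhood of $u$ form an admissible pair.
Its rank is the multiplicity of the largest eigenvalue.

In particular, admissible pairs exist by Lemma~\ref{L_Meet}.
Choose one, $(b,V)$, of least rank,
and let $P(u)$ be the range projection of $\te(b)(u)$.
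For positive $a \in \ov{bBb}$ and $u \in V$,
minimality forces $\te(a)(u)$ to be a scalar multiple of $P(u)$.
So the formula $\te(a)(u) = \chi(a)(u) P(u)$ defines a homomorphism
$\chi \colon \ov{bBb} \to C_{\mathrm{b}}(V)$.
Let $Q_V \subseteq Q$ be the ideal with spectrum~$V$.
Apply Lemma~\ref{L_Meet} to $\ov{bBb} \subseteq \ov{bCb}$
and the nonzero subquotient $\ov{\te(b) Q_V \te(b)}$.
We get a positive $a \in \ov{bBb}$ with $0 \neq \chi(a) \in C_0(V)$.
Then $\chi$ maps $\ov{aBa}$ into $C_0(V) \subseteq H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_Index}(\ref{I_Res})]
The range of the homomorphism in Proposition~\ref{P_Hom}
is isomorphic to a nonzero hereditary subalgebra of a quotient of~$B$.
It is therefore in $\cC$, and so is~$H$.
\end{proof}

\section{Pure infiniteness}\label{S_PI}

Recall (Definition~5.1 of~\cite{KR2}) that $B$ is strongly purely
infinite if for all $[b_{ij}] \in M_2(B)_+$ and $\ep > 0$
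there are $d_1, d_2 \in B$ with
$\|d_i^* b_{ij} d_j - \delta_{ij} b_{ii}\| < \ep$ for $i,j = 1,2$.
This implies pure infiniteness (Proposition~5.4 of~\cite{KR2}).

\begin{thm}[Theorem~1.1 of~\cite{OA1}]\label{T_OA1}
Every purely infinite \ca{} is strongly purely infinite.
\end{thm}

So Theorem~\ref{T_Index}(\ref{I_PI}) follows from the next proposition,
whose proof does not use Theorem~\ref{T_OA1} and is given
at the end of the section.

\begin{prp}\label{P_PI}
If $B$ is strongly purely infinite, then $C$ is purely infinite.
\end{prp}

We assume from now on in this section that $B$ is strongly purely
infinite.
The plan of gluing local comparisons by diagonalization is that of
Kirchberg and Sierakowski~\cite{KS1,KS2}.
There are two difficulties.
The entries to be removed lie in $C$ rather than in~$B$,
and $B$ need not separate the ideals of~$C$.
Proposition~\ref{P_Sep} deals with the first,
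and Lemma~\ref{L_Ext} with the second.

\begin{dfn}\label{D_Sep}
We say that $B$ \emph{separates} $x \in C^+$ if for all $w_1, w_2 \in B$
and $\ep > 0$ there are $w_i' \in \ov{w_i B}$ with
$\|w_i'^* w_i' - w_i^* w_i\| < \ep$ for $i = 1,2$,
and $\|w_1'^* x w_2'\| < \ep$.
\end{dfn}

Every $x \in B^+$ is separated by $B$.
Indeed, if $\|x\| \leq 1$, apply strong pure infiniteness to
$\left( \begin{smallmatrix} w_1^* w_1 & w_1^* x w_2 \\
w_2^* x^* w_1 & w_2^* w_2 \end{smallmatrix} \right)$
and take $w_i' = w_i d_i$.

\begin{lem}\label{L_Many}
Suppose that $B$ separates each element of a finite set
$F \subseteq C^+$.
Let $w_1, \ldots, w_m \in B$ and let $\ep > 0$.
Then there are $w_i' \in \ov{w_i B}$ with
$\|w_i'^* w_i' - w_i^* w_i\| < \ep$ for all~$i$,
and $\|w_i'^* x w_j'\| < \ep$ for $i \neq j$ and $x \in F$.
\end{lem}

\begin{proof}
Take $w_1', w_2'$ as in Definition~\ref{D_Sep} with tolerance $\delta^2$.
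Write $w_i' = v_i |w_i'|$, and set
$w_i'' = v_i (w_i'^* w_i' - \delta)_+^{1/2} \in \ov{w_i B}$.
Then $\|w_i''^* w_i'' - w_i^* w_i\| < \delta + \delta^2$ and
$p_{w_i''} \leq \delta^{-1} w_i' w_i'^*$.
Hence $\|p_{w_1''} x p_{w_2''}\| \leq \delta$.
This estimate persists when $w_i''$ is replaced by any element of
$\ov{w_i'' B}$.
So we can treat the triples $(i,j,x)$ one after another,
with $\delta$ sufficiently small.
\end{proof}

For $\Gamma = [\Gamma_{ij}] \in M_N(B)$ and $w \in B$,
we write $w^* \Gamma w$ for $[w^* \Gamma_{ij} w]$.

\begin{lem}\label{L_Comp}
Let $w \in B$ be a contraction, let $\Gamma \in M_N(B)_+$,
and let $\ep, t > 0$.
Suppose that for every irreducible representation $\rho$ of $B$
with $\|\rho(w)\|^2 > \ep$,
there is a unit vector $\eta \in \ov{\rho(w)\cH_{\rho}}$
such that the scalar matrix
$[\langle \rho(\Gamma_{ij})\eta, \eta \rangle]$ has norm less than~$t$.
Then there is $w' \in \ov{wB}$ with
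$\|w'^* w' - w^* w\| < 2\ep$ and $\|w'^* \Gamma w'\| < 2t$.
\end{lem}

\begin{proof}
For each such $\rho$, apply Lemma~\ref{L_Exc} to the pure state on
$\ov{wBw^*}$ defined by $\eta$ and to the diagonal embedding in $M_N(B)$.
We get a positive $g_{\rho} \in \ov{wBw^*}$ with $\rho(g_{\rho}) \neq 0$
and $\|p_{g_{\rho}} \Gamma p_{g_{\rho}}\| < t$.
The ideal generated by the $g_{\rho}$ contains $(w^*w - \ep)_+$.
So this element can be approximated arbitrarily well by finite sums
$\sum_l r_l^* r_l$ with $r_l \in \ov{g_{\rho_l} B}$.
By Lemma~\ref{L_Many}, we may also make $r_l^* r_k$ and
$r_l^* \Gamma r_k$ as small as we like for $l \neq k$,
without changing the number of terms.
Set $w' = \sum_l r_l$.
Then $w'^* w'$ is close to $(w^*w - \ep)_+$, and $w'^* \Gamma w'$
is close to $\sum_l r_l^* \Gamma r_l$,
which has norm at most $t \|\sum_l r_l^* r_l\|$.
\end{proof}

\begin{prp}\label{P_Sep}
The algebra $B$ separates every element of~$C$.
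\end{prp}

\begin{proof}
Let $x \in C$ and $w_1, w_2 \in B$ be contractions,
and let $\ep \in (0,1)$.
Choose an integer $N > 16 \ld^{-2} \ep^{-3}$.
Lemma~\ref{L_Many}, with $F = \{1\}$,
provides $s_1, \ldots, s_N \in \ov{w_1 B}$ such that
\[
\big\| [s_i^* s_j] - \diag(w_1^* w_1, \ldots, w_1^* w_1) \big\| < \ep/2.
\]
In particular, $\|\sum_i s_i s_i^*\| < 2$.
Set $\Gamma = [E(x^* s_i s_j^* x)] \in M_N(B)_+$.
Applying a state to the entries of $\Gamma$ gives a positive matrix
with trace less than~$2$, and hence with norm less than~$2$.
So Lemma~\ref{L_Comp} gives $w_2' \in \ov{w_2 B}$ with
$\|w_2'^* w_2' - w_2^* w_2\| < 2\ep$ and $\|w_2'^* \Gamma w_2'\| < 4$.

Set $y = x w_2'$ and $k = E(yy^*)$.
Using the row $(s_1^* y, \ldots, s_N^* y)$ at the second step
and finite index at the third, we get
\[
\Big\| \sum_i s_i^* k s_i \Big\|
\leq \Big\| \sum_i s_i^* y y^* s_i \Big\|
= \big\| [y^* s_i s_j^* y] \big\|
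\leq \ld^{-1} \|w_2'^* \Gamma w_2'\| < 4\ld^{-1}.
\]
Let $\rho$ be an irreducible representation of $B$,
and let $\zeta$ be a unit vector with $\|\rho(w_1)\zeta\|^2 > \ep$.
Then $\|\rho(s_i)\zeta\|^2 > \ep/2$ for all $i$, while
$\langle \rho(s_i^* k s_i)\zeta, \zeta \rangle < 4/(\ld N)$ for some~$i$.
Normalizing $\rho(s_i)\zeta$ gives a unit vector
$\eta \in \ov{\rho(w_1)\cH_{\rho}}$ with
$\langle \rho(k)\eta, \eta \rangle < 8/(\ld N \ep)$.
Lemma~\ref{L_Comp}, for the $1 \times 1$ matrix $k$,
now gives $w_1' \in \ov{w_1 B}$ with
$\|w_1'^* w_1' - w_1^* w_1\| < 2\ep$ and
$\|w_1'^* k w_1'\| < 16/(\ld N \ep)$.
Finally,
\[
\|w_1'^* x w_2'\|^2 = \|w_1'^* y y^* w_1'\|
\leq \ld^{-1} \|w_1'^* k w_1'\| < \ep^2. \qedhere
\]
\end{proof}

Call an ideal $I$ of a \ca{} $J$ \emph{absorbed} if $a \precsim y$
for all $n$, all $a \in M_n(I)_+$, and all full $y \in J_+$.

\begin{lem}\label{L_Base}
Every nonzero subquotient $Q$ of $C$ has a nonzero absorbed ideal.
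\end{lem}

\begin{proof}
We use the ideal generated by $\te(B_Q)$,
which is nonzero by Lemma~\ref{L_Meet}.
If $a$ is a positive matrix over this ideal and $\ep > 0$,
then $(a-\ep)_+ \precsim \te(b) \oplus \cdots \oplus \te(b)$
for some $b \in (B_Q)_+$.
Since $b$ is properly infinite,
it suffices to prove $\te(b) \precsim y$
for $b \in (B_Q)_+$ and full $y \in Q_+$.

Let $\pi$ be an irreducible representation of $Q$, extended to~$C$.
If $\pi(y)$ had finite rank, the compact operators on $\cH_{\pi}$
would be a subquotient of~$C$.
By Lemma~\ref{L_Meet} and functional calculus,
$\pi$ would then send a positive element of $B$ to a nonzero operator
of finite rank. This contradicts proper infiniteness.
So Lemma~\ref{L_Local} applies to $H = \ov{yQy}$.

The elements $g$ obtained there, as $\ph$ varies,
generate $B_Q$ as an ideal.
Given $\ep > 0$, we can thus find finitely many of the pairs $(g_l,x_l)$,
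and $r_l \in \ov{g_l B}$, with $\|b - \sum_l r_l^* r_l\| < \ep/2$.
Lift the elements $x_l^* x_k$ to~$C$.
By Proposition~\ref{P_Sep} and Lemma~\ref{L_Many},
we may also require
$\sum_{l \neq k} \|\te(r_l)^* x_l^* x_k \te(r_k)\| < \ep/4$.
Then $x = \sum_l x_l \te(r_l)$ satisfies $xx^* \in H$ and
$\te(b) \leq 2x^*x + \ep$.
Therefore $(\te(b) - \ep)_+ \precsim x^*x \precsim y$.
\end{proof}

\begin{lem}\label{L_Ext}
Let $I \subseteq I_1$ be ideals in a \ca~$J$.
If $I$ is absorbed in $J$ and $I_1/I$ is absorbed in $J/I$,
then $I_1$ is absorbed in~$J$.
\end{lem}

\begin{proof}
Let $a \in M_n(I_1)_+$, let $y \in J_+$ be full, and let $\ep > 0$.
Set $H = \ov{yJy}$, and denote images modulo $I$ by a dot.
Since $\dot{a} \oplus \dot{a} \precsim \dot{y}$,
there are rows $z_1, z_2 \in M_{1,n}(J/I)$ with
$z_i^* z_j = \delta_{ij} (\dot{a} - \ep)_+$ and $z_i z_i^* \in \dot{H}$.
The element $z_1 z_2^* \in \dot{H}$ has square zero,
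so it lifts to $g \in H$ with $g^2 = 0$ (Proposition~2.8 of~\cite{AP}).
We have $(\dot{a} - \ep)_+ \precsim \dot{g}^* \dot{g}$.
So there are $\delta > 0$ and a row $v$ over $J$ such that,
with $h = (g^*g - \delta)_+$,
the image of $a - v^* h v$ modulo $I$ has norm less than $2\ep$.
Then $w = (a - v^* h v - 2\ep)_+$ is in $M_n(I)$ and
$a \leq v^* h v + w + 2\ep$.
Hence $(a - 2\ep)_+ \precsim h \oplus w$.

Set $f = (1 - \delta^{-1} g^*g)_+ \in J^+$ and $r = fyf \in H$.
Then $rh = 0$. We claim that $r$ is full.
If a representation $\pi$ of $J$ vanishes on $r$,
then it vanishes on $Hf$, which contains $g^* f = g^*$.
So $\pi(g) = 0$, whence $\pi(y) = \pi(r) = 0$ and $\pi = 0$.
This proves the claim. Therefore $w \precsim r$, and
$(a - 2\ep)_+ \precsim h \oplus r \precsim h + r \precsim y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P_PI}]
Let $c \in C_+$, and let $J$ be the ideal it generates.
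The closure of the union of a chain of absorbed ideals is absorbed,
so $J$ has a maximal absorbed ideal~$I$.
Lemma~\ref{L_Base} and Lemma~\ref{L_Ext} show that $I = J$.
Since $c$ is full in $J$, we get $c \oplus c \precsim c$.
\end{proof}

\section{Tensorial absorption}\label{S_Abs}

In this section $C$ is separable and nonzero.
Fix a free ultrafilter $\om$ on $\N$, and set
\[
R = (C^+)_{\om} \cap B', \quad
S = (C^+)_{\om} \cap C', \quad
\Ann = \{ x \in (C^+)_{\om} \colon xC = Cx = 0 \}.
\]
Since $B$ contains an approximate identity for $C$,
the algebra $\Ann \subseteq S$ is an ideal in~$R$.
The quotient $F(C) = S/\Ann$ is Kirchberg's central sequence algebra.
We need the following facts
(Corollary~1.13 and Proposition~4.4 of~\cite{Ki},
together with Corollary~3.2 of~\cite{TW}).
A unital homomorphism from a separable \ca{} to $F(C)$ can be replaced
by one whose range commutes with any given separable subset.
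For $D = \cZ$ or $\OI$, the algebra $C$ is $D$-stable if and only if
there is a unital homomorphism $D \to F(C)$.
We also need the following theorem.

\begin{thm}[Theorem~1.1 of~\cite{OA2}]\label{T_OA2}
A nonzero separable unital \ca{} $P$ is $\cZ$-stable
if and only if $P_{\om} \cap P'$ has no characters.
\end{thm}

Absorption by $B$ gives information about $R$,
which must be moved down to~$S$.
Pimsner and Popa made this comparison for McDuff factors
(Proposition~1.11 of~\cite{PiPo}), by averaging over a finite basis.
Here there is only an infinite frame, as in~\cite{KPW},
and the sum over it need not converge, even strictly.
We use a monotone family of partial averages instead.

\begin{lem}\label{L_Tn}
There are $u_1, u_2, \ldots \in C$ and numbers $t_{n,j} \in [0,1]$,
nondecreasing in $n$ and finitely supported in~$j$,
such that the maps
\[
T_n(x) = x + \sum_{j \geq 1} t_{n,j} u_j x u_j^*
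\]
satisfy $\|T_n(1)\| \leq \ld^{-1}$ and
$\lim_{n \to \infty} \|[c, T_n(x)]\| = 0$ for $c \in C$ and $x \in R$.
\end{lem}

\begin{proof}
With the inner product $E(a^*b)$, the space
$X = C^+ = B^+ \oplus \ker(E)$ is a countably generated
Hilbert $B^+$-module, on which $C$ acts by left multiplication.
Write $\Theta_{a,b}$ for the rank one operators.
By Kasparov's stabilization theorem,
there are $u_0 = 1$ and $u_1, u_2, \ldots \in \ker(E) \subseteq C$
such that the partial sums of $\sum_{j \geq 0} \Theta_{u_j,u_j}$
form an approximate identity for $K(X)$.
Convex combinations of successive blocks of partial sums~\cite{Ar} give
contractions $\kappa_n = \sum_{j \geq 0} t_{n,j} \Theta_{u_j,u_j}$,
with coefficients as in the statement and $t_{n,0} = 1$,
such that $\|[c,\kappa_n]\| \to 0$ for $c \in C$.

Let $a = (a_j)$ and $b = (b_j)$ be finite rows over $C^+$ of the same
length. Set $\Gamma_a = E(a^*a)$ and $\Gamma_b = E(b^*b)$.
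Then $a^*a \leq \ld^{-1} \Gamma_a$, $b^*b \leq \ld^{-1} \Gamma_b$,
and $\|\sum_j \Theta_{a_j,b_j}\| = \|\Gamma_a^{1/2} \Gamma_b^{1/2}\|$.
Any $x \in R$ commutes with $\Gamma_a$, so
\[
\Big\| \sum_j a_j x b_j^* \Big\|
\leq \ld^{-1} \big\| \Gamma_a^{1/2} x \Gamma_b^{1/2} \big\|
\leq \ld^{-1} \|x\| \, \Big\| \sum_j \Theta_{a_j,b_j} \Big\|.
\]
Apply this to $\kappa_n$ and to
$[c,\kappa_n]
= \sum_j t_{n,j} (\Theta_{cu_j,u_j} - \Theta_{u_j,c^*u_j})$.
We get $\|T_n(1)\| \leq \ld^{-1}$ and
$\|[c,T_n(x)]\| \leq \ld^{-1} \|x\| \, \|[c,\kappa_n]\|$.
\end{proof}

Consider the functions $\nu \colon \N \to \N$ which tend to $\infty$
along~$\om$. Write $\nu \leq \nu'$ if this holds pointwise
on a set in~$\om$.
By diagonalization, every countable family has a lower bound.
We say that a statement holds \emph{for slow $\nu$}
if it holds for all $\nu$ below some $\nu_0$.
Thus countably many statements which hold for slow $\nu$
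do so simultaneously.
For bounded numbers $y_{n,k} \geq 0$, we have
\begin{equation}\label{Eq_Slow}
\lim_{n \to \infty} \lim_{k \to \om} y_{n,k} = 0
\quad \Longrightarrow \quad
\lim_{k \to \om} y_{\nu(k),k} = 0 \text{ for slow } \nu.
\end{equation}
To see this, let $\nu_0(k)$ be the largest $m \leq k$ such that
$y_{n,k} \leq \lim_{l \to \om} y_{n,l} + 1/m$ for all $n \leq m$
(or $1$ if there is none).

Define $T_{\nu}$ on $(C^+)_{\om}$ by
$T_{\nu}((x_k)_k) = (T_{\nu(k)}(x_k))_k$.
Then $\|T_{\nu}(1)\| \leq \ld^{-1}$, and, in the completely positive order,
\begin{equation}\label{Eq_Mono}
\id \leq T_{\nu} \leq T_{\nu'} \quad \text{whenever } \nu \leq \nu'.
\end{equation}
Given $x \in R$, $s, s' \in S$, and $y \in \Ann$,
Lemma~\ref{L_Tn} and~(\ref{Eq_Slow}) show that for slow~$\nu$ we have
\begin{equation}\label{Eq_Bimod}
T_{\nu}(x) \in S, \qquad T_{\nu}(sxs') = sT_{\nu}(x)s',
\qquad T_{\nu}(y) = y.
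\end{equation}
In particular, $T_{\nu}(1)$ commutes with $s$ for slow~$\nu$.

By a quasitrace we mean a normalized $2$-quasitrace;
see~\cite{BH} for the facts used. Characters are examples.

\begin{prp}\label{P_Cpt}
Let $\tau$ be a quasitrace on $F(C)$, regarded as a quasitrace on~$S$,
and let $N$ be the ideal $\{ s \in S \colon \tau(s^*s) = 0 \}$.
Then there are a Hilbert $S/N$-module $Y$ and a unital homomorphism
$\pi \colon R \to L(Y)$ which vanishes on $\Ann$,
such that $\pi(R) \cap K(Y) \neq 0$.
\end{prp}

\begin{proof}
The numbers $\tau(T_{\nu}(1))$, defined for slow $\nu$,
are monotone in~$\nu$.
Since countable families have lower bounds,
their infimum is attained at some $\nu_0$.
For slow $\nu$, the elements $T_{\nu}(1) \leq T_{\nu_0}(1)$ commute
and have the same value under $\tau$, so their difference is in~$N$.
For $x \in R_+$ and $\nu \leq \nu'$, we have
\[
0 \leq T_{\nu'}(x) - T_{\nu}(x)
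\leq \|x\| \big( T_{\nu'}(1) - T_{\nu}(1) \big).
\]
So for every $x \in R$, the element $T_{\nu}(x) + N$ of $S/N$
is constant for slow~$\nu$. Call it $T(x)$.
Then $T \colon R \to S/N$ is a completely positive $S$-bimodule map
which vanishes on $\Ann$, and $1 \leq T(1) \leq \ld^{-1}$.
Let $Y$ be the separated completion of $R$ for the inner product
$\langle \hat{x}, \hat{y} \rangle = T(x^*y)$,
and let $\pi$ be given by left multiplication.
Then $Y \neq 0$ and $\pi(\Ann) = 0$.

Suppose that $\pi(R) \cap K(Y) = 0$.
We construct, by induction on $n \geq 0$,
elements $v_1, \ldots, v_n \in R$ and a function $\nu$ such that
\begin{equation}\label{Eq_Ind}
\big\| [T_{\nu}(v_i^* v_j)]_{i,j \leq n} \big\| < 2
\quad \text{and} \quad
\Big\| \pi \Big( \sum_{i \leq n} v_i v_i^* \Big) \Big\| \geq \frac{n\ld}{2}.
\end{equation}
This is a contradiction for $n \geq 4/\ld$, since~(\ref{Eq_Mono}) gives
$\|\sum_i v_i v_i^*\| = \|[v_i^* v_j]\| < 2$.

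There is nothing to do for $n = 0$. Assume~(\ref{Eq_Ind}) for~$n$.
Set $a = \sum_{i \leq n} v_i v_i^*$ and $\mu = \|\pi(a)\|$.
Choose $\ep \in (0,\ld/2)$ with
\[
\max \big( \big\| [T_{\nu}(v_i^* v_j)] \big\|, \, \tfrac32 \big)
 + n\ep < 2.
\]
Functional calculus gives a positive contraction $g \in R$ with
$\|\pi(g)\| = 1$ and $\|\pi((a - \mu)g)\| < \ep/2$.
Choose a positive contraction $e \in K(Y)$ with
$\|(1-e)\pi(g)\hat{v}_i\| < \ep/2$ for all~$i$.
Since $\pi(R) \cap K(Y) = 0$, we have $\|\pi(g)(1-e)\| = 1$.
So there is a unit vector $\zeta \in Y$ with
$\|\pi(g)(1-e)\zeta\| > \frac12$.
Normalizing $\pi(g)(1-e)\zeta$ and approximating, we get $v \in R$ with
\[
\|\hat{v}\| = 1, \qquad \|\pi(a)\hat{v} - \mu\hat{v}\| < \ep,
\qquad \|T(v_i^* v)\| < \ep \text{ for } i \leq n.
\]

Choose $\nu' \leq \nu$ so that $T_{\nu'}(v_i^* v)$ and $T_{\nu'}(v^*v)$
are in $S$ and lift the corresponding values of~$T$.
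An approximate identity for $N$ gives a positive contraction
$d \in 1 + N$ with $\|T_{\nu'}(v_i^* v) d\| < \ep$ for $i \leq n$
and $\|d T_{\nu'}(v^*v) d\| < \frac32$.
Set $v_{n+1} = vd$, set $\Delta = \diag(1, \ldots, 1, d)$,
and let $w$ be the row $(v_1, \ldots, v_n, v)$.
By (\ref{Eq_Bimod}) and~(\ref{Eq_Mono}), for slow $\nu'' \leq \nu'$ we have
\[
[T_{\nu''}(v_i^* v_j)]_{i,j \leq n+1}
= \Delta T_{\nu''}(w^*w) \Delta \leq \Delta T_{\nu'}(w^*w) \Delta.
\]
The upper left $n \times n$ block on the right is dominated by
$[T_{\nu}(v_i^* v_j)]$.
By the choice of $\ep$ and $d$, the whole matrix has norm less than~$2$.

Finally, $\hat{v}_{n+1} = \hat{v}$,
so $y = T(v_{n+1}^* v_{n+1})$ has norm~$1$.
The Kadison--Schwarz inequality gives
$T((v_{n+1}^* v_{n+1})^2) \geq \ld y^2$. Hence
\[
\big\langle \hat{v}, \pi(a + v_{n+1} v_{n+1}^*) \hat{v} \big\rangle
\geq \mu y - \ep + \ld y^2.
\]
So $\|\pi(a + v_{n+1} v_{n+1}^*)\| \geq \mu + \ld/2$,
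which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_Index}(\ref{I_Abs})]
Identify $B$ with $B \otimes D \otimes D \otimes \cdots$.
Let $(f_n)$ be an approximate identity for the first factor,
and define $\ph_n \colon D \to B$ by tensoring $f_n$
with the inclusion of the $n$th copy of~$D$.
For each $\nu$, the sequence $(\ph_{\nu(k)})_k$ defines a unital
homomorphism $D \to R/\Ann$.
By~(\ref{Eq_Slow}), for slow $\nu$ its range commutes with
any given element of $R/\Ann$.
So if $\tau$ is a quasitrace on $F(C)$, Proposition~\ref{P_Cpt} gives
a nonzero positive $h \in K(Y)$ which commutes with the range of
a unital homomorphism $D \to L(Y)$.

Suppose that $\tau$ is a character. Then $Y$ is a Hilbert space,
and an eigenspace of $h$ carries a nonzero finite dimensional
representation of~$D$, which is impossible.
So $F(C)$ has no characters.
Then finitely many commutators generate $F(C)$ as an ideal,
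so some separable unital subalgebra $S_0 \subseteq F(C)$
has no characters.
Let $P$ be the infinite maximal tensor power of $S_0$.
There are unital homomorphisms $P \to F(C)$ and
$S_0 \to P_{\om} \cap P'$.
By Theorem~\ref{T_OA2}, $P$ is $\cZ$-stable.
So $\cZ$ maps unitally to $F(C)$, and $C$ is $\cZ$-stable.

Now let $D = \OI$, and suppose that $F(C)$ has a quasitrace~$\tau$.
Take $h$ as above and $\ep \in (0,\|h\|)$.
Then $(h-\ep)_+$ commutes with two isometries with orthogonal ranges,
so it is properly infinite in $K(Y)$.
Approximating $h$ by a finite sum of positive rank one operators,
we can write $(h-\ep)_+ = xx^*$ with $x \in K((S/N)^m, Y)$.
So $x^*x \in M_m(S/N)$ is nonzero and properly infinite.
But $\tau$ induces a faithful dimension function over $S/N$
which is finite on matrices, a contradiction.

Thus $F(C)$ has no quasitraces.
By~\cite{BH}, its Cuntz semigroup satisfies $(m+1)[1] \leq m[1]$
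for some~$m$.
This relation holds in a separable unital subalgebra $S_1$,
and implies $(m+1) \cdot 2[1] \leq m[1]$.
The Cuntz semigroup of $S_1 \otimes \cZ$ is almost unperforated
(Theorem~4.5 of~\cite{Ro}), so the unit of $S_1 \otimes \cZ$
is properly infinite.
Since $C$ is $\cZ$-stable, this algebra maps unitally to $F(C)$.
Therefore $\OI$ does too, and $C$ is $\OI$-stable.
\end{proof}

\section{Fixed point algebras and crossed products}\label{S_CP}

This section contains the main result, Theorem~\ref{T_Main},
its strengthening for finite groups,
and the examples which show that no further property from~\cite{PP}
can be added.

Let $\af \colon G \to \Aut(A)$ be an action of a compact group.
For a unitary representation $\sigma$ of $G$ on a nonzero finite
dimensional Hilbert space $V$, set
\[
A_V = (A \otimes L(V))^{\af \otimes \Ad(\sigma)}.
\]
We use the standard identification of $C^*(G,A,\af)$ with
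the fixed point algebra of $A \otimes K(L^2(G))$ under $\af$ tensored with
conjugation by the regular representation.
For finite dimensional invariant subspaces $V \subseteq L^2(G)$,
the algebras $A_V$ are then corners of $C^*(G,A,\af)$.
They form a directed family with dense union.
By the Peter--Weyl Theorem every irreducible $V$ occurs,
and the corresponding corners generate $C^*(G,A,\af)$ as an ideal.

\begin{lem}\label{L_AV}
The inclusion $A^{\af} \otimes 1 \subseteq A_V$ has finite index.
\end{lem}

\begin{proof}
Let $n = \dim(V)$. The normalized trace on $L(V)$ is $G$-invariant, so
$E = \id_A \otimes {\operatorname{tr}}$ maps $A_V$
onto $A^{\af} \otimes 1$.
This map is the average of the conjugations by the $n^2$ Weyl unitaries,
one of which is~$1$. So we can take $\ld = n^{-2}$.
\end{proof}

The next proposition is the part of Theorem~3.2 of~\cite{PP}
which extends formally.
It contains that theorem, because $A_V = A^{\af}$ when $\dim(V) = 1$.
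Its hypotheses hold for all the properties in this section,
by Proposition~2.1 and Lemma~2.9 of~\cite{PP}.

\begin{prp}\label{P_Formal}
Let $(P)$ be a property of separable \ca{s} which passes to ideals and to
stably isomorphic algebras,
and such that every separable \ca{} has a largest ideal with~$(P)$.
Suppose that $A$ is separable and $G$ is second countable.
Then $C^*(G,A,\af)$ has $(P)$ if and only if $A_V$ has $(P)$
for every irreducible~$V$.
\end{prp}

\begin{proof}
The ideal $J_V$ generated by the corner $A_V$ is stably isomorphic
to $A_V$ (Theorem~2.8 of~\cite{Br}).
If the crossed product has $(P)$, then so do $J_V$ and~$A_V$.
If every $A_V$ has $(P)$, then the largest ideal with $(P)$
contains every $J_V$, and is therefore the whole crossed product.
\end{proof}

\begin{thm}\label{T_Main}
Let $\af \colon G \to \Aut(A)$ be any action of a compact group
on a \ca. Let $(P)$ be one of the following:
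\begin{enumerate}
\item\label{M_Res}
Being residually hereditarily in a fixed upwards directed class.
\item\label{M_PI}
Pure infiniteness, or strong pure infiniteness.
\item\label{M_TDZ}
Topological dimension zero.
\item\label{M_Abs}
$\cZ$-stability, or $\OI$-stability.
\end{enumerate}
In cases (\ref{M_TDZ}) and~(\ref{M_Abs}),
assume that $A$ is separable and $G$ is second countable.
Then $A^{\af}$ has $(P)$ if and only if $C^*(G,A,\af)$ has~$(P)$.
\end{thm}

\begin{proof}
If $A^{\af}$ has $(P)$, then every $A_V$ has $(P)$,
by Lemma~\ref{L_AV} and Theorem~\ref{T_Index}.
(For separable algebras, (\ref{M_TDZ}) is a case of~(\ref{M_Res}).)
In cases (\ref{M_TDZ}) and~(\ref{M_Abs}),
Proposition~\ref{P_Formal} now gives both implications.

In the other cases, $(P)$ passes to hereditary subalgebras,
and so from $C^*(G,A,\af)$ to~$A^{\af}$.
For~(\ref{M_Res}) this is immediate from the definition.
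For~(\ref{M_PI}), use Proposition~4.17 of~\cite{KR1}
and Theorem~\ref{T_OA1}.
It remains to pass from the algebras $A_V$ to the closure of their union.
For~(\ref{M_PI}), use Proposition~4.18 of~\cite{KR1}
and Theorem~\ref{T_OA1}.
For~(\ref{M_Res}), let $H$ be a nonzero hereditary subalgebra
of a quotient of $C^*(G,A,\af)$.
There are $V$, an element $a$ in the image of $A_V$, and $h \in H$,
such that $x = ah \neq 0$.
The hereditary subalgebra generated by $xx^*$ is hereditary in a quotient
of $A_V$, and so belongs to the class.
It is isomorphic to the one generated by $x^*x$, which lies in~$H$.
\end{proof}

\begin{cor}\label{C_Finite}
In the situation of Theorem~\ref{T_Main}, suppose that $G$ is finite.
If one of $A^{\af}$, $A$, and $C^*(G,A,\af)$ has $(P)$,
then all three do.
\end{cor}

\begin{proof}
Let $n$ be the order of $G$.
The inclusion $A^{\af} \subseteq A$ has finite index,
with $E = n^{-1} \sum_{g} \af_g$ and $\ld = n^{-1}$.
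So does $A \subseteq C^*(G,A,\af)$.
Indeed, in the regular representation in $M_n(A)$,
the canonical expectation is compression to the diagonal,
which is the average of the conjugations by a group of $n$ diagonal
unitaries.
By Theorem~\ref{T_Index}, $(P)$ passes from $A^{\af}$ to $A$
and from $A$ to $C^*(G,A,\af)$.
Theorem~\ref{T_Main} takes us back to~$A^{\af}$.
\end{proof}

For abelian groups, in the separable case, Theorem~\ref{T_Main}
is part of Corollary~3.3 of~\cite{PP}.
Its analog for type~I is Theorem~3.2 of~\cite{GL},
and its analog for nuclearity follows from~\cite{DLRZ}.
Several cases of Corollary~\ref{C_Finite} were also known.
The weak ideal property and topological dimension zero were treated
for abelian groups, and general residual hereditary properties
for abelian $2$-groups, in~\cite{PP1,PP2,PP3}.
Some of the implications there between $A$ and $A^{\af}$
allow any finite group.
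For pure infiniteness, Izumi~\cite{Iz} dealt with finite index inclusions
of simple algebras, and Kirchberg and Sierakowski~\cite{KS2}
with crossed products under outerness and separation hypotheses.
The paper~\cite{OA1} reduces pure infiniteness to weak pure infiniteness
for exact algebras, but not in general,
and our proof does not go through that reduction.

Earlier results on $\cZ$-stability or $\OI$-stability of crossed products
by finite groups impose conditions on the action,
such as the Rokhlin property~\cite{HW}, or on the algebra.
Equivariant absorption is automatic for actions of countable amenable
groups on Kirchberg algebras~\cite{Sz},
and on simple separable unital nuclear stably finite
$\cZ$-stable algebras~\cite{OA3}.
Gardella~\cite{Ga} has extended the latter result to amenable actions.
Those theorems cover infinite discrete groups, which we do not consider,
but they require simplicity and nuclearity.

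We finish with the remaining properties from~\cite{PP}.

\begin{thm}\label{T_Fail}
Let $(P)$ be one of the following:
\begin{enumerate}
\item\label{F_RR}
Real rank zero, being AF, or being an AT~algebra with real rank zero.
\item\label{F_sr}
Stable rank one.
\item\label{F_K1}
Stable rank one, together with $K_1$ of every ideal being torsion
(or trivial).
\item\label{F_K0}
Real rank zero, together with $K_0$ of every ideal being torsion
(or trivial); or the K-theory of every ideal being torsion (or trivial).
\item\label{F_UCT}
The Universal Coefficient Theorem (UCT) for every ideal.
\item\label{F_D}
$D$-stability, for a separable unital strongly selfabsorbing \ca{} $D$
other than $\C$, $\cZ$, and~$\OI$.
\end{enumerate}
Then there is an action $\af$ of $G = S_3$ or $G = A_4$ on a separable
\ca{} $A$ such that $A^{\af}$ has $(P)$ and $C^*(G,A,\af)$ does not.
Such an action also exists for every nonabelian connected second countable
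compact group~$G$.
\end{thm}

\begin{proof}
Let $p \in \{2,3\}$.
Write $G = W \rtimes \Z/p\Z$, where $G = S_3$ and $W = \Z/3\Z$ if $p = 2$,
and $G = A_4$ and $W = (\Z/2\Z)^2$ if $p = 3$.
Let $\beta$ be an action of $\Z/p\Z$ on $A$,
and let $\af$ be its pullback to~$G$.
Let $V$ be the $p$-dimensional irreducible representation of~$G$.
Its restriction to $W$ is a sum of distinct characters,
permuted freely and transitively by $\Z/p\Z$. So
\[
A_V \cong (A \otimes C(\Z/p\Z))^{\Z/p\Z} \cong A.
\]
By Proposition~\ref{P_Formal}, it is enough to find $\beta$ such that
$A^{\beta}$ has $(P)$ and $A$ does not.
Passing to the dual action, it is also enough to find an action of $\Z/p\Z$
on an algebra with $(P)$ whose crossed product fails to have~$(P)$.

For~(\ref{F_RR}), Example~9 of~\cite{El} is an action of $\Z/2\Z$
on an AF~algebra whose crossed product does not have real rank zero.
For~(\ref{F_sr}), Example~8.2.1 of~\cite{Bl} shows that crossed products by
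$\Z/2\Z$ do not preserve stable rank one.
For~(\ref{F_K1}), use the flip on an irrational rotation algebra~$A$.
Its fixed point algebra is AF~\cite{BK}, while $K_1(A) \cong \Z^2$.

By Section~4 of~\cite{BS}, there is an action of $\Z/p\Z$ on $\cO_2$
whose crossed product $P_p$ is KK-equivalent to the direct sum
of $p-1$ copies of $M_{p^{\infty}}$.
Since $K_0(P_2) \cong \Z[\frac12]$, this settles~(\ref{F_K0}).

We claim that a separable \ca{} $X$ satisfies the UCT if $X \otimes P_2$
and $X \otimes P_3$ both do. The argument is taken from~\cite{BS}.
The hypothesis implies the UCT for $X \otimes M_{q^{\infty}}$
when $q = 2,3$, and hence also when $q = 6$.
The dimension drop algebra in
\[
0 \longrightarrow C_0((0,1), M_{6^{\infty}})
\longrightarrow Z_{2^{\infty},3^{\infty}}
\longrightarrow M_{2^{\infty}} \oplus M_{3^{\infty}} \longrightarrow 0
\]
is KK-equivalent to~$\C$.
Tensoring this semisplit extension with $X$ proves the claim.

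For~(\ref{F_UCT}), take a separable $X$ which fails the UCT~\cite{Sk}.
All ideals of $X \otimes \cO_2$ are KK-equivalent to zero,
but one of its crossed products $X \otimes P_p$ fails the UCT.

For~(\ref{F_D}), note that $\cO_2$ is $D$-stable.
Suppose that $P_2$ and $P_3$ both are.
By the claim, $D$ satisfies the UCT.
So $D$ is $\cZ$, $\OI$, $\cO_2$, a UHF algebra of infinite type,
or the tensor product of such a UHF algebra with $\OI$
(Corollary~6.7 of~\cite{TWW}).
The K\"{u}nneth formula gives
$K_0(D) \otimes \Z[\frac1p]^{p-1} \cong \Z[\frac1p]^{p-1}$ for $p = 2,3$.
This leaves only $\cZ$ and $\OI$, a contradiction.

Finally, let $G$ be nonabelian, connected, second countable, and compact.
It has a nonabelian Lie quotient,
which contains ${\mathrm{SU}}(2)$ or ${\mathrm{SO}}(3)$.
So $S_3$ and $A_4$ are quotients of closed subgroups of~$G$.
Pull the example back to such a subgroup.
This changes neither $A^{\af}$ nor $A_V$,
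so by Proposition~\ref{P_Formal} it is still an example.
Now induce up to~$G$.
This preserves the fixed point algebra,
and it preserves the crossed product up to stable isomorphism,
by Green's imprimitivity theorem~\cite{Gr}.
\end{proof}

\end{document}
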